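\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}^2}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\title[The average height of Heegner points]{A short proof of the asymptotic formula\\ for the average height of Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ricotta and Vidick determined the average height of the Heegner points of discriminant at most $Y$ in absolute value on an elliptic curve of squarefree conductor $N$, by evaluating a first moment of derivatives of Rankin--Selberg series. We give a short proof of their theorem. The off-diagonal terms are bounded by Parseval's identity, and the diagonal terms are averaged using only the periodicity of the Kronecker symbol. The proof also gives the second main term, with remainder $O(N^{1+\eps}Y^{3/4+\eps})$ in place of the $O(N^{15/4+\eps}Y^{19/20+\eps})$ of Ricotta and Templier.
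\end{abstract}

\maketitle
\tableofcontents

\section{Description of the problem}

The N\'eron--Tate height of a Heegner point on a rational elliptic curve fluctuates with the discriminant $d$, but its average over $|d|\leqslant Y$ is regular. Through the Gross--Zagier formula (\cite{GZ}), this is a statement about a first moment of central derivatives. The moment is a sum over the norms $(u^2+|d|v^2)/4$. It has a diagonal part, where $v=0$, and an off-diagonal part.

G.~Ricotta and T.~Vidick (\cite[Th\'eor\`eme 4.1]{RV}) found its leading term, of size $Y\log Y$, with explicit dependence on the conductor $N$. They treat the diagonal by the method of H.~Iwaniec (\cite{Iw}), which involves a truncated sieve, Gauss sums, Poisson summation and the large sieve. G.~Ricotta and N.~Templier (\cite{RT}) kept that treatment and saved a power of $Y$ off the diagonal, by a second sieve and cancellation of Fourier coefficients in arithmetic progressions. For a fixed curve, N.~Templier (\cite{Te}) and then N.~Templier and J.~Tsimerman (\cite{TT}) reached individual discriminants, using deep bounds for coefficients of forms of half-integral weight. A geometric argument in \cite[\S2]{Te} gives the leading term for a fixed curve, without an explicit remainder.

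We prove the theorem of \cite{RV}, with a power saving, from two observations. First, the off-diagonal sums attached to the various pairs $(d,v)$ come from \emph{distinct} Fourier coefficients of \emph{one} function, so Parseval's identity bounds them all at once. Second, the characters on the diagonal have moduli small enough that an incomplete sum may be bounded by its period. We work throughout under a Mellin integral, so no sum is truncated and no parameter has to be chosen.

\section{Preliminaries}

Let $E/\Q$ be an elliptic curve of squarefree conductor $N$, with $L$-function $\sum a_nn^{-s}$. Let $\D$ be the set of negative squarefree integers that are squares of units modulo $4N$. Write $\gamma(4N)$ for the number of squares in $(\Z/4N\Z)^\times$, and put
\[
c_N:=\frac{3\gamma(4N)}{\pi^2N}\prod_{p\mid 2N}\Bigl(1-\frac1{p^2}\Bigr)^{-1}\leqslant 2 .
\]
For $d\in\D$, let $\chi_d=\bigl(\frac d\cdot\bigr)$ be the Kronecker symbol, $r_d(n)$ the number of principal ideals of norm $n$ in $\Q(\sqrt d)$, and $2\kappa_d$ the number of units. Thus $\kappa_d=1$ unless $d=-3$. The series under study is
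\[
L_d(E,s):=\sum_{(m,N)=1}\frac{\chi_d(m)}{m^{2s-1}}\ \sum_{n\geqslant1}\frac{a_nr_d(n)}{n^s}\qquad(\Re s>3/2).
\]
We write $z=x+iy$ and $e(z)=e^{2i\pi z}$. The divisor function is $\tau$, Euler's constant is $\gamma$, and $\zeta^{(k)}$ is $\zeta$ without its Euler factors at the primes dividing $k$. We take $0<\eps<1/4$. Implied constants depend at most on $\eps$ and on the weight $F$ of Section~\ref{main}.

The proof uses the following three classical results.

\begin{theorem}[Modularity, Hasse's bound, Atkin--Lehner theory; \cite{Wi,TW,AL}]\label{mod}
The function $f(z):=\sum a_ne(nz)$ is a newform of weight $2$ on $\Gamma_0(N)$, and $|a_n|\leqslant\tau(n)\sqrt n$. For $Q\mid N$, the function $y|f(z)|$ is invariant under every matrix of determinant $Q$ in $\left(\begin{smallmatrix}Q\Z&\Z\\ N\Z&Q\Z\end{smallmatrix}\right)$.
\end{theorem}

\begin{theorem}[B.~Gross--D.~Zagier; {\cite[Chapter IV]{GZ}}]\label{fe}
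For $d\in\D$, the function $\Lambda_d(s):=(N|d|/4\pi^2)^s\,\Gamma(s)^2L_d(E,s)$ is entire, is bounded in vertical strips, and satisfies $\Lambda_d(s)=-\Lambda_d(2-s)$.
\end{theorem}

Define $\xi_p,\eta_p$ by $\xi_p+\eta_p=a_p$, with $\xi_p\eta_p=p$ if $p\nmid N$ and $\xi_p\eta_p=0$ if $p\mid N$. Put
\[
L(\Sym E,w):=\prod_p(1-\xi_p^2p^{-w})^{-1}(1-\xi_p\eta_pp^{-w})^{-1}(1-\eta_p^2p^{-w})^{-1}.
\]
Since $\sum_{j\geqslant0}a_{p^{2j}}t^j=(1+\xi_p\eta_pt)(1-\xi_p^2t)^{-1}(1-\eta_p^2t)^{-1}$, we have
\begin{equation}\label{Z}
Z(s):=\sum_{k\geqslant1}\frac{a_{k^2}}{k^{2+2s}}=\frac{L(\Sym E,2+2s)}{\zeta^{(N)}(2+4s)}\qquad(\Re s>0).
\end{equation}

\begin{theorem}[G.~Shimura, S.~Gelbart--H.~Jacquet; \cite{Sh,GJ}]\label{sym}
The function $L(\Sym E,w)$ is entire, does not vanish at $w=2$, and satisfies
\[
L(\Sym E,w)\ll(N^2|w|^3)^{1/4+\eps}\qquad(3/2\leqslant\Re w\leqslant3).
\]
\end{theorem}

\noindent The last estimate is the convexity bound for degree $3$ and conductor $N^2$ (see \cite[\S\S5.2 and 5.12]{IK}).

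\section{Two averages over the discriminants}

\subsection{Setting up}

We need Hecke's bound with its dependence on the level. The reduction by Atkin--Lehner matrices is standard (see \cite{HT}).

\begin{lemma}\label{hecke}
For all $y>0$, we have $y|f(z)|\ll N^{1/2+\eps}e^{-\pi y}$.
\end{lemma}

\step{Proof of Lemma \ref{hecke}.}
The Fourier expansion gives
\begin{equation}\label{triv}
y|f(z)|\ll ye^{-\pi y}\sum_{n\geqslant1}n^{1/2+\eps}e^{-\pi ny}\ll y^{-1/2-\eps}e^{-\pi y},
\end{equation}
which suffices if $y\geqslant1$. If $y<1$, reduction modulo $\mathrm{SL}_2(\Z)$ provides coprime integers $j,k$ with $y/|jz+k|^2\geqslant\sqrt3/2$. Let $Q=N/(j,N)$. As $N$ is squarefree, there are integers $a,b$ with $aQk-bj=1$. The matrix $W=\left(\begin{smallmatrix}Qa&b\\ Qj&Qk\end{smallmatrix}\right)$ is as in Theorem~\ref{mod}, and $\Im Wz=y/(Q|jz+k|^2)\geqslant\sqrt3/(2N)$. Apply \eqref{triv} at $Wz$.\fin

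\subsection{The off-diagonal sums}

For $h\geqslant1$ and $\Re s>0$, define the absolutely convergent series
\[
Z_h(s):=\sum_{\substack{n\geqslant1,\ u\in\Z\\ 4n=u^2+h}}\frac{a_n}{n^{1+s}}.
\]

\begin{lemma}\label{off}
For $X>0$ and $\Re s=1/2+\eps$, we have
\[
|\Gamma(1+s)|\sum_{\substack{d\in\D\\ |d|\leqslant X}}\ \sum_{v\geqslant1}\bigl|Z_{|d|v^2}(s)\bigr|\ll N^{1/2+\eps}X^{1/4}.
\]
\end{lemma}

\begin{remark}
The proof combines three known ideas. Such sums were read as Fourier coefficients of a product with a theta function by P.~Sarnak (\cite{Sa}) and in \cite{TT}, where the product is then expanded spectrally. Bounding a mean square over shifts by a supremum norm and Parseval's identity is familiar from the circle method (see for instance \cite[(42)]{Li}). The injectivity of $(d,v)\mapsto|d|v^2$ is used in \cite{RV} to count representations.
\end{remark}

\step{Proof of Lemma \ref{off}.}
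Let $\theta(z)=\sum_{u\in\Z}e(u^2z)$. Multiplying Fourier series, we get
\[
f(4z)\overline{\theta(z)}=\sum_{h\in\Z}b_h(y)e(hx),\qquad
b_h(y)=e^{2\pi hy}\sum_{4n=u^2+h}a_ne^{-16\pi ny}.
\]
Hence, for $h\geqslant1$,
\begin{equation}\label{mellin}
(16\pi)^{-1-s}\,\Gamma(1+s)Z_h(s)=\int_0^\infty b_h(y)e^{-2\pi hy}y^s\,dy.
\end{equation}
Comparison with an integral gives $\sum_{u\geqslant1}e^{-4\pi u^2t}\leqslant1/(4\sqrt t)$ for $t>0$. Therefore
\[
\int_0^1|\theta(z)|^2dx\leqslant1+y^{-1/2}
\qquad\text{and}\qquad
\sum_{\substack{d\in\D\\ |d|\leqslant X}}\sum_{v\geqslant1}e^{-4\pi|d|v^2y}\leqslant\Bigl(\frac Xy\Bigr)^{1/2}.
\]
By Parseval's identity, Lemma~\ref{hecke} and the first of these bounds,
\[
\sum_{h\in\Z}|b_h(y)|^2\leqslant\max_x|f(4z)|^2\int_0^1|\theta(z)|^2dx\ll N^{1+2\eps}y^{-5/2}e^{-2y}.
\]
The integers $|d|v^2$ are pairwise distinct, because $d$ is squarefree. So the Cauchy--Schwarz inequality and the second bound give
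\[
\sum_{\substack{d\in\D\\ |d|\leqslant X}}\sum_{v\geqslant1}\bigl|b_{|d|v^2}(y)\bigr|e^{-2\pi|d|v^2y}\ll N^{1/2+\eps}X^{1/4}y^{-3/2}e^{-y}.
\]
Multiply by $y^{1/2+\eps}$, integrate over $y>0$, and use \eqref{mellin}.\fin

\subsection{The character sums}

Put $\rho(m):=\prod_{p\mid m,\,p>2}(1+1/p)^{-1}$ if $m$ is a square, and $\rho(m):=0$ otherwise. The next lemma is the textbook count of squarefree integers, with a periodic weight.

\begin{lemma}\label{char}
For $(m,N)=1$ and $X>0$, we have
\[
\sum_{\substack{d\in\D\\ |d|\leqslant X}}\chi_d(m)=\frac{c_N}2\rho(m)X+O\bigl(\sqrt{NmX}\bigr).
\]
\end{lemma}

\step{Proof of Lemma \ref{char}.}
For $k\in\Z$, let $\psi(k)=\bigl(\frac km\bigr)$ if $k$ is the square of a unit modulo $4N$, and $\psi(k)=0$ otherwise. This function has period $q=4Nm$. Call its mean value $\delta$. Since $\psi(a^2k)$ equals $\psi(k)$ if $(a,q)=1$ and vanishes otherwise, the identity $\mu^2(|d|)=\sum_{a^2\mid d}\mu(a)$ turns our sum into
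\[
\sum_{(a,q)=1}\mu(a)\sum_{1\leqslant k\leqslant X/a^2}\psi(-k)
=\sum_{(a,q)=1}\mu(a)\Bigl(\frac{\delta X}{a^2}+O\Bigl(\min\Bigl(q,\frac X{a^2}\Bigr)\Bigr)\Bigr).
\]
As $\int_0^\infty\min(q,X/t^2)\,dt=2\sqrt{qX}$, this is $\delta X\prod_{p\nmid q}(1-p^{-2})+O(\sqrt{qX})$.

If $m$ is a square, the Chinese remainder theorem gives $\delta=\frac{\gamma(4N)}{4N}\prod_{p\mid m,\,p>2}(1-1/p)$, which yields the stated main term. If not, it gives an integer $b\equiv1\pmod{4N}$ with $\bigl(\frac bm\bigr)=-1$. (When $m$ is twice a square, $N$ is odd and we take $b\equiv5\pmod8$.) Then $(b,q)=1$ and $\psi(bk)=-\psi(k)$, so $\delta=0$.\fin

\section{Asymptotic estimate for the height of Heegner points}\label{main}

The main terms are expressed through the function
\[
\LL(s):=L(\Sym E,2s)\prod_{p\nmid2N}\Bigl(1-\frac{p^{2-4s}}{p+1}\Bigr).
\]
The product over $p$ is holomorphic and nonzero for $\Re s>1/2$, and it is bounded by an absolute constant for $\Re s\geqslant3/4$.

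\begin{theorem}\label{thm}
Let $E/\Q$ be an elliptic curve of squarefree conductor $N$, and let $F$ be a function of bounded variation and compact support on $[0,\infty)$. For $Y\geqslant1$,
\[
\sum_{d\in\D}L_d'(E,1)F\Bigl(\frac{|d|}Y\Bigr)=\alpha Y\log Y+\beta Y+O\bigl(N^{1+\eps}Y^{3/4+\eps}\bigr),
\]
where
\begin{align*}
\alpha&:=c_N\LL(1)\int_0^\infty F(t)\,dt,\\
\beta&:=c_N\int_0^\infty F(t)\Bigl(\LL'(1)+\LL(1)\Bigl(\log\frac{Nt}{4\pi^2}-2\gamma\Bigr)\Bigr)dt.
\end{align*}
\end{theorem}

\begin{remark}
The integral formula \eqref{afe} and the separation of the terms $v=0$ are the usual first steps, and are also those of \cite{RV}. The theorem of \cite{RV} in its original form is Corollary~\ref{rv} below.
\end{remark}

\step{Proof of Theorem \ref{thm}.}
Let $I=\frac1{2i\pi}\int_{(1/2+\eps)}\Lambda_d(1+s)s^{-2}ds$. Move the line to $\Re s=-1/2-\eps$ and change $s$ into $-s$. Theorem~\ref{fe} gives $I=\Lambda_d'(1)-I$, and also $L_d(E,1)=0$. Hence
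\begin{equation}\label{afe}
L_d'(E,1)=\frac1{i\pi}\int_{(1/2+\eps)}\Gamma(s)^2\Bigl(\frac{N|d|}{4\pi^2}\Bigr)^sL_d(E,1+s)\,ds.
\end{equation}
Since $d\equiv1\pmod4$, the number of $(u,v)\in\Z^2$ with $u^2+|d|v^2=4n$ is $2\kappa_dr_d(n)$. Separating $v=0$, we get
\begin{equation}\label{split}
\kappa_dL_d(E,1+s)=\Bigl(\sum_{(m,N)=1}\frac{\chi_d(m)}{m^{1+2s}}\Bigr)\Bigl(Z(s)+\sum_{v\geqslant1}Z_{|d|v^2}(s)\Bigr).
\end{equation}
If $-3\in\D$, then \eqref{afe} and $r_d(n)\leqslant\tau(n)$ give $L_{-3}'(E,1)\ll N^{1/2+\eps}$. It is therefore enough to evaluate
\[
\sum_{d\in\D}\kappa_dL_d'(E,1)F\Bigl(\frac{|d|}Y\Bigr)=\mathsf{MT}_1+\mathsf{Err}_1,
\]
where, on inserting \eqref{split} into \eqref{afe}, $\mathsf{MT}_1$ comes from $Z(s)$ and $\mathsf{Err}_1$ from the sum over $v$.

\step{Estimate of the error term $\mathsf{Err}_1$.}
On the line $\Re s=1/2+\eps$ the sum over $m$ is at most $\zeta(2)$ in absolute value, and only discriminants $|d|\ll Y$ occur. As $\Gamma(s)^2=\Gamma(1+s)\Gamma(s)/s$, Lemma~\ref{off} gives
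\[
\mathsf{Err}_1\ll(NY)^{1/2+\eps}N^{1/2+\eps}Y^{1/4}\int_{(1/2+\eps)}\Bigl|\frac{\Gamma(s)}s\Bigr|\,|ds|\ll N^{1+2\eps}Y^{3/4+\eps}.
\]

\step{Contribution of the main term $\mathsf{MT}_1$.}
Both $Z(s)$ and the sum over $m$ converge absolutely for $\Re s>0$. We may thus move the line of integration and write
\begin{equation}\label{MT1}
\mathsf{MT}_1=\frac1{i\pi}\int_{(1/4+\eps)}\Gamma(s)^2\Bigl(\frac{NY}{4\pi^2}\Bigr)^sZ(s)\sum_{(m,N)=1}\frac1{m^{1+2s}}\sum_{d\in\D}\chi_d(m)F_s\Bigl(\frac{|d|}Y\Bigr)ds,
\end{equation}
where $F_s(t):=F(t)t^s$. On this line $Z(s)\ll1$, and $F_s$ has total variation $O(|s|)$. Lemma~\ref{char} and partial summation give
\[
\sum_{d\in\D}\chi_d(m)F_s\Bigl(\frac{|d|}Y\Bigr)=\frac{c_N}2\rho(m)Y\widehat F(s)+O\bigl(|s|\sqrt{NmY}\bigr),
\qquad\widehat F(s):=\int_0^\infty F(t)t^s\,dt.
\]
Accordingly $\mathsf{MT}_1=\mathsf{MT}_2+\mathsf{Err}_2$, with
\[
\mathsf{Err}_2\ll(NY)^{3/4+\eps}\sum_{m\geqslant1}\frac1{m^{1+2\eps}}\int_{(1/4+\eps)}|s\,\Gamma(s)^2|\,|ds|\ll(NY)^{3/4+\eps}.
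\]

\step{Contribution of the main term $\mathsf{MT}_2$.}
The identity
\begin{equation}\label{local}
1+\Bigl(1+\frac1p\Bigr)^{-1}\frac t{1-t}=\frac1{1-t}\Bigl(1-\frac t{p+1}\Bigr),
\end{equation}
taken at $t=p^{-2-4s}$, shows that
\[
\sum_{(m,N)=1}\frac{\rho(m)}{m^{1+2s}}=\zeta^{(N)}(2+4s)\prod_{p\nmid2N}\Bigl(1-\frac{p^{-2-4s}}{p+1}\Bigr).
\]
The zeta factor cancels the one in \eqref{Z}, and so
\[
\mathsf{MT}_2=\frac{c_NY}{2i\pi}\int_{(1/4+\eps)}\Gamma(s)^2\Bigl(\frac{NY}{4\pi^2}\Bigr)^s\LL(1+s)\widehat F(s)\,ds.
\]
Move the line to $\Re s=-1/4$. In the strip crossed, $\widehat F$ is holomorphic and bounded, and the only pole of the integrand is at $s=0$. Since $\Gamma(s)^2=s^{-2}-2\gamma s^{-1}+O(1)$ there, it contributes $\alpha Y\log Y+\beta Y$. By Theorem~\ref{sym}, the new line contributes
\[
\mathsf{Err}_3\ll Y(NY)^{-1/4}N^{1/2+2\eps}=N^{1/4+2\eps}Y^{3/4}.
\]

\step{Conclusion.}
The three error terms are $O(N^{1+2\eps}Y^{3/4+\eps})$. Replacing $\eps$ by $\eps/2$ proves the theorem.\fin

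To recover the original statement, set $\lambda_N=4/3$ for odd $N$ and $\lambda_N=1$ for even $N$, and put
\[
\widetilde L(s):=\lambda_N\frac{L(\Sym E,2s)}{\zeta^{(N)}(2s)}\prod_{p\nmid2N}\Bigl(1+\Bigl(1+\frac1p\Bigr)^{-1}\frac1{p^{4s-2}-1}\Bigr).
\]
Define $\widetilde\alpha_N$ and $\widetilde\beta_N$ like $\alpha$ and $\beta$, with $\widetilde L$ in place of $\LL$.

\begin{corollary}[G.~Ricotta--T.~Vidick; {\cite[Th\'eor\`eme 4.1]{RV}}]\label{rv}
If $F$ is smooth, compactly supported in $[0,\infty)$ and of positive integral, then $\widetilde\alpha_N\neq0$ and, for $Y\geqslant1$,
\[
\sum_{d\in\D}L_d'(E,1)F\Bigl(\frac{|d|}Y\Bigr)=\widetilde\alpha_NY\log Y+\widetilde\beta_NY+\mathsf{Error}+O\bigl(N^{15/4+\eps}Y^{19/20+\eps}\bigr),
\]
with $\mathsf{Error}\ll NY(\log NY)^{1/2+\eps}$.
\end{corollary}

\step{Proof of Corollary \ref{rv}.}
By \eqref{local}, we have $\widetilde L=R\LL$ with
\[
R(s)=\lambda_N\,\zeta^{(2N)}(4s-2)/\zeta^{(N)}(2s).
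\]
Here $R(1)=1$, and $R'(1)\ll\sum_p p^{-2}\log p\ll1$. Thus $\widetilde\alpha_N=\alpha$ and $\widetilde\beta_N=\beta+R'(1)\alpha$. Theorem~\ref{sym} gives $\alpha\neq0$ and $\alpha\ll N$. So Theorem~\ref{thm} yields the formula with $\mathsf{Error}=-R'(1)\alpha Y\ll NY$.\fin

Finally, let $\mathrm P_d$ be a Heegner point of discriminant $d$ on $E$. Let $\hat h_{\mathbb H_d}$ be the N\'eron--Tate height over the Hilbert class field of $\Q(\sqrt d)$, and $\Omega_{E,N}$ the complex volume of $E$. With the normalisations of \cite[(2.2)]{RV}, the Gross--Zagier formula reads
\[
2\Omega_{E,N}\,\hat h_{\mathbb H_d}(\mathrm P_d)=\kappa_d^2\sqrt{|d|}\,L_d'(E,1).
\]

\begin{corollary}\label{heights}
For $Y\geqslant1$,
\[
\sum_{\substack{d\in\D\\ |d|\leqslant Y}}\hat h_{\mathbb H_d}(\mathrm P_d)
=\frac{c_NY^{3/2}}{3\Omega_{E,N}}\Bigl(\LL(1)\Bigl(\log\frac{NY}{4\pi^2}-\frac23-2\gamma\Bigr)+\LL'(1)\Bigr)
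+O\Bigl(\frac{N^{1+\eps}Y^{5/4+\eps}}{\Omega_{E,N}}\Bigr).
\]
\end{corollary}

\step{Proof of Corollary \ref{heights}.}
Apply Theorem~\ref{thm} with $F(t)=\sqrt t$ on $[0,1]$ and $F(t)=0$ for $t>1$. Then $\int F(t)\,dt=2/3$ and $\int F(t)\log t\,dt=-4/9$. The factor $\kappa_d^2$ affects only $d=-3$, which is absorbed in the remainder as before.\fin

\section{Analysis of the results}

\subsection{Why simple estimates suffice}

Taking absolute values of the $a_n$ in Lemma~\ref{off} would give about $X^{1/2}$ in place of $X^{1/4}$. The term $\mathsf{Err}_1$ would then be about as large as the main term, which is the obstacle met in \cite{RV}. Parseval's identity supplies square-root cancellation in $u$, on average over $d$. No cancellation in $d$ is needed, so the squarefree condition, the Heegner condition and the character $\chi_d(m)$ need not be detected as they are in \cite{RT}.

On the diagonal, $m$ enters \eqref{MT1} through $m^{-2s}$, so its effective size is only $\sqrt{NY}$. The remainder $\sqrt{NmY}$ of Lemma~\ref{char} is then at most about $(NY)^{3/4}$. Iwaniec's method was designed for quadratic twists of $E$, where the corresponding variable is as large as $Y$, and its strength is not needed here.

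\subsection{The second main term}

In the arXiv versions of \cite[Th\'eor\`eme 4.1]{RV} and of \cite{RT}, the function $L(\Sym E,2s)$ is divided by $\zeta^{(N)}(2s)$. Identity \eqref{Z} gives the denominator $\zeta^{(N)}(4s-2)$, which also appears in \cite[Th\'eor\`eme 3.1]{RV}. The two agree at $s=1$, but their derivatives differ. As Corollary~\ref{rv} shows, this does not affect the validity of the statement of \cite{RV}. In a formula with a power saving, however, the coefficient of $Y$ must be the $\beta$ of Theorem~\ref{thm}. With that correction, Theorem~\ref{thm} also contains the main theorem of \cite{RT}.

\begin{thebibliography}{TW}

\bibitem[AL]{AL} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[GJ]{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

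\bibitem[GZ]{GZ} B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[HT]{HT} G.~Harcos and N.~Templier, \emph{On the sup-norm of Maass cusp forms of large level: II}, Int. Math. Res. Not. (2012), 4764--4774.

\bibitem[Iw]{Iw} H.~Iwaniec, \emph{On the order of vanishing of modular $L$-functions at the critical point}, S\'em. Th\'eor. Nombres Bordeaux \textbf{2} (1990), 365--376.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[Li]{Li} Y.~Lin, \emph{Triple correlations of Fourier coefficients of cusp forms}, arXiv:1607.02956.

\bibitem[RT]{RT} G.~Ricotta and N.~Templier, \emph{Comportement asymptotique des hauteurs des points de Heegner}, J. Th\'eor. Nombres Bordeaux \textbf{21} (2009), 743--755; arXiv:0807.2930.

\bibitem[RV]{RV} G.~Ricotta and T.~Vidick, \emph{Hauteur asymptotique des points de Heegner}, Canad. J. Math. \textbf{60} (2008), 1406--1436. Numbering follows arXiv:math/0511439.

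\bibitem[Sa]{Sa} P.~Sarnak, \emph{Additive number theory and Maass forms}, in Number theory (New York, 1982), Lecture Notes in Math. \textbf{1052}, Springer, 1984, 286--309.

\bibitem[Sh]{Sh} G.~Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. \textbf{31} (1975), 79--98.

\bibitem[TW]{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

\bibitem[Te]{Te} N.~Templier, \emph{A non-split sum of coefficients of modular forms}, Duke Math. J. \textbf{157} (2011), 109--165; arXiv:0902.2496.

\bibitem[TT]{TT} N.~Templier and J.~Tsimerman, \emph{Non-split sums of coefficients of $GL(2)$-automorphic forms}, Israel J. Math. \textbf{195} (2013), 677--723; arXiv:1106.1139.

\bibitem[Wi]{Wi} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

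\end{thebibliography}

\end{document}
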